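\documentclass[11pt,a4paper]{article}
\usepackage{natbib,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Detecting direct couplings at the smallest possible strength using recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coupling directions are often read from conditional probabilities of recurrence, but the accuracy of this approach has remained open. We introduce a recurrence test that never reports a false direct coupling, even with feedback or third subsystems. For expanding maps of smoothness $s>1$, observed for $N$ steps with errors at most $\sigma$, it detects couplings of strength $N^{-(s+1)/d}+\sigma$, where $d\ge2$ is the dimension of the system without the driver. For $d=1$ the first term gains a factor $(\log N)^{1-\lfloor s\rfloor}$. We prove that no method without false alarms does better by more than a constant. If rare false alarms are accepted and $\sigma=0$, the limit is unchanged for $d\le2$, and falls to $N^{-s/d-1/2}$ for $d\ge3$ and $s\ge1+d/2$, both up to logarithms.
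\end{abstract}

\section{Introduction}
Respiration, heart rate and blood pressure act on one another along several pathways, some direct and some passing through the third variable. A coupling analysis of such a system has to tell these pathways apart. Its negative findings can be interpreted only if we know how weak a coupling could have been found.

Many methods are available, among them nonparametric Granger tests \citep{diks,shi,tian} and state space methods \citep{pecora,sugihara,sauer}. The guarantees for the first group rest on random innovations. The second group is designed for deterministic dynamics, but its theory does not say how the detectable strength depends on the length of the record.

Recurrence plots \citep{marwan07} offer another route. \citet{romano} inferred the direction of a coupling from the mean conditional probability of recurrence (MCR). \citet{marwan13} applied this index to cardio-respiratory data. They found couplings from respiration to heart rate and from heart rate to blood pressure, but no clear direction for the remaining pair. They left two problems open: the accuracy with which a direction can be detected, and the treatment of indirect couplings. Later recurrence measures allow conditioning on further variables \citep{ramos}. However, we know of no proven detection limit for any of these indices.

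Here we solve both problems for smooth expanding maps with observed states. We replace the MCR comparison by a test on the columns of the recurrence matrix and determine the exact order of the weakest coupling that it detects. We then show that this order is the limit for all methods without false alarms. It lies polynomially below both the distance $N^{-2/d}$ of the closest recurrences \citep{barros,zhao} and the error $N^{-s/d}$ of a fitted smooth map \citep{kohler}.

Several ingredients have earlier sources. Close pairs were used to reveal functional dependence by \citet{pi} and \citet{kaplan}. Rejecting a model because no admissible function fits the data is the principle of set membership identification \citep{milanese}. The correction of a very close pair by a polynomial on a coarser scale is used by \citet{dobriban} and \citet{aronow} to estimate a noise variance from independent regression data; this is the closest precedent for our upper bound. Our second test is a product of regression residuals, as in \citet{donald} and \citet{shi}. The lower bounds use extension in the manner of \citet{whitney} and Le Cam's method \citep{tsybakov}. The contribution of this paper is the set of matching upper and lower limits for a single deterministic orbit.

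\section{Data}
We consider model data only. The state $z=(x,w)\in\T^k\times\T^d$, with $\T=\mathbb R/\mathbb Z$, evolves by $z_{t+1}=T(z_t)$ from a uniformly distributed $z_0$. Here $x$ is the state of the candidate driver $X$, and $w$ collects the response $Y$ and all further subsystems. We treat the coordinates $y$ of $Y$ one at a time and write
\begin{equation}
y_{t+1}=g_*(w_t)+g(x_t,w_t)\pmod 1 .
\end{equation}
The map $g_*$ is a known smooth reference, e.g., $2y$, and $g$ is unknown with $|g|<1/2$. Thus $v_t=g(z_t)$ can be read from the orbit. A \emph{record} consists of values $\tilde x_t,\tilde w_t,\tilde v_t$, $0\le t<N$, each within $\sigma\in[0,1]$ of the true value. The errors are otherwise arbitrary.

Fix $s>1$ and put $m=\lceil s\rceil-1$ and $q=\lfloor s\rfloor$. Let $\|g\|_s$ be the largest of the supremum norms of $g,Dg,\dots,D^mg$ and the $(s-m)$-H\"older constant of $D^mg$, in Euclidean operator norms. The Taylor remainder of degree $m$ at distance $r$ is then at most $\|g\|_sr^s$. The class $\cS$ consists of the systems with
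\begin{equation}\label{class}
|DT\,u|\ge\lambda|u|\ \text{ for all }u,\qquad \|DT\|_{s-1}\le L',\qquad \|g\|_s\le L ,
\end{equation}
where $\lambda>1$, $L$ and $L'$ are fixed. We decompose
\begin{equation}
g=g_0(w)+\mu\,\varphi(x,w),\qquad g_0=\int g\,dx,\qquad \max|\varphi|=1 ,
\end{equation}
and call $\mu\ge0$ the strength of the direct coupling $X\to Y$. Let $\cS_0$ be the systems with $\mu=0$. For $\mu>0$, let $\cS_\mu$ be those of strength at least $\mu$ whose $\varphi$ has Lipschitz constant at most a fixed $K\ge2\pi$. Note that $\cS_0$ permits a coupling $Y\to X$ and indirect paths $X\to Z\to Y$, restricted only by Eq.~(\ref{class}).

Below, $N$ is large, $c$ and $C$ are positive constants that are uniform over $\cS$, and $a\asymp b$ means $cb\le a\le Cb$. A box is a product of arcs, and $|B|$ is its volume.

We use three standard facts about expanding maps \citep{ruelle,viana,baladi}. Their constants come from cone and Lasota--Yorke estimates and depend only on the bounds in Eq.~(\ref{class}). First, there is a unique invariant density $\rho$, with $c\le\rho\le C$ and $\|\rho\|_{s-1}\le C$. Second, distortion is bounded: for every inverse branch $S$ of every iterate, $\log|\det DS|$ is H\"older with exponent $s'=\min(1,s-1)$ and constant $C$. Third, for the stationary orbit and some $\theta<1$,
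\begin{equation}\label{mix}
\sup_\zeta\Bigl|\E[f(z_0)\mid z_p=\zeta]-\int f\rho\Bigr|\le C\theta^p\,\mathrm{Lip}(f).
\end{equation}
Since $\rho\ge c$, an event has at most $C$ times its stationary probability under the uniform start. We therefore bound all failure probabilities for the stationary orbit.

\begin{lemma}\label{orbit}
Let $\tau=\lceil(\log N)^2\rceil$. For some $\theta<1$ the following hold.
\begin{enumerate}
\item[(a)] For boxes $B,B'$ and $p\ge0$, $|\Cov(1_B(z_0),1_{B'}(z_p))|\le C\theta^p|B'|$.
\item[(b)] For $t\ne t'$ and $r>0$, $P(|w_t-w_{t'}|\le r)\le Cr^d$.
\item[(c)] Fix $A$ and round the states to a grid of mesh at least $N^{-A}$. Successive groups of times, separated by gaps of at least $\tau$, are then independent up to a total variation error smaller than any power of $1/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Enclose $1_B$ between two functions with Lipschitz constant $\theta^{-p/2}$ whose integrals differ by at most $C\theta^{p/2}$. Apply Eq.~(\ref{mix}) and rename $\sqrt\theta$ as $\theta$.

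(b) It suffices to bound the density of $z_p-z_0$. Since $|\det(DT^p-1)|\ge c|\det DT^p|$, this density at $u$ is at most $C\sum|\det DT^p(z)|^{-1}$, summed over the solutions of $T^pz-z=u$. Lift $T^p$ to an expanding diffeomorphism $F$ of $\mathbb R^{k+d}$. For two distinct lifted solutions, $F(z)-F(z')-(z-z')$ is an integer vector, and it is nonzero by expansion. Hence $|F(z)-F(z')|\ge1/2$. The preimages of the open balls of radius $1/4$ about the points $F(z)$ are therefore disjoint on the torus. By bounded distortion each has volume at least $c|\det DT^p(z)|^{-1}$, so the sum is bounded.

(c) It suffices to separate $z_0,\dots,z_n$ from $z_{n+\tau}$, which determines all later states, and to repeat this at most $N$ times. Given $z_n=\zeta$, the past is obtained by choosing an inverse branch $S$ of $T^n$ with probability $\rho(S\zeta)|\det DS(\zeta)|/\rho(\zeta)$. Put $\eta=\theta^{\tau/2}$. By Eq.~(\ref{mix}) and Kantorovich duality, the law of $z_n$ given $z_{n+\tau}$ can be coupled with $\rho$ within distance $\eta$, except with probability $C\eta$. Corresponding branches then have equal probabilities up to a factor $1+C\eta^{s'}$, and their paths stay within $\eta$. The rounded paths agree unless the stationary one comes within $\eta$ of a grid face. This has probability at most $CN^{1+A}\eta$.
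\end{proof}

Let $R$ run through disjoint boxes of volume at least $N^{-A}$, and put $\gamma_p(R,R')=\Cov(1_R(z_0),1_{R'}(z_p))$ for $p\in\mathbb Z$. Part (a) and disjointness give
\begin{equation}\label{gam}
|\gamma_p(R,R')|\le C\theta^{|p|}(|R|+|R'|),\qquad \sum_{R'}|\gamma_p(R,R')|\le C|R| .
\end{equation}
For the numbers $a_R$ of visits during $n$ steps and real weights $\beta_R$, it follows that
\begin{equation}\label{var}
\Var a_R\le Cn|R|,\qquad \Var\sum_R\beta_Ra_R\le Cn\log N\sum_R\beta_R^2|R| .
\end{equation}
For the second inequality, use $2|\beta_R\beta_{R'}|\le\beta_R^2+\beta_{R'}^2$, the second bound of Eq.~(\ref{gam}) for $|p|\le C\log N$, and the first bound for larger $|p|$.

\section{Method}
The recurrence matrix of $X$ has $R^X_{i,t}=1$ if $x_i$ and $x_t$ are within a threshold $\varepsilon$, and $R^X_{i,t}=0$ otherwise. We fix $0<\varepsilon<1/2$. The index of \citet{romano} is
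\begin{equation}
MCR(Y|X)=\frac1N\sum_i\frac{\sum_tR^X_{i,t}R^Y_{i,t}}{\sum_tR^X_{i,t}},
\end{equation}
and $X$ is taken to be the driver if $MCR(Y|X)<MCR(X|Y)$.

This comparison need not reflect the coupling. Consider $x_{t+1}=2x_t$ on $\T^k$ and $y_{t+1}=2y_t+\mu\varphi(x_t)$ on $\T^d$, with smooth $\varphi$ and $\mu$ small enough for the map to be expanding. Lebesgue measure is invariant and ergodic, so almost every orbit is equidistributed, uniformly over boxes. For recurrences of the states in the maximum norm we obtain
\begin{equation}
MCR(Y|X)\to(2\varepsilon)^d,\qquad MCR(X|Y)\to(2\varepsilon)^k .
\end{equation}
The limits do not depend on $\mu$, and for $k>d$ they point in the wrong direction. A preceding surrogate test of independence can at best suppress this verdict.

We therefore test each direction separately. If $X$ does not act on $Y$ directly, then $v_t$ is a smooth function of $w_t$ along every column of the recurrence matrix of $w$. This leads to the \emph{column test}:
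\begin{enumerate}
\item[(i)] Form $w$ from all subsystems except $X$.
\item[(ii)] For each time $i$, collect the recurrences $t$ with $|\tilde w_t-\tilde w_i|\le\varepsilon$, including $t=i$.
\item[(iii)] Check by linear programming whether some polynomial $P$ of degree at most $m$, in local coordinates around $\tilde w_i$, satisfies
\begin{equation}\label{col}
|\tilde v_t-P(\tilde w_t)|\le L|\tilde w_t-\tilde w_i|^s+(1+L)\sigma
\end{equation}
at all these recurrences.
\item[(iv)] Report a direct coupling $X\to Y$ if there is a column without such a polynomial.
\end{enumerate}
We call a method \emph{sound} if it never reports a coupling on a record of a system in $\cS_0$, for any initial state. The column test is sound, because the Taylor polynomial of $g_0$ at $\tilde w_i$ satisfies Eq.~(\ref{col}). No surrogates are needed.

For $d\ge3$ and $\sigma=0$ we also use an \emph{averaged test}. Keep every $\tau$-th time, which leaves $n\asymp N/\tau$ states, and round them to a dyadic mesh $\asymp N^{-s-2}$. Cut $\T^d$ into dyadic cubes of side $h$, where $nh^d\asymp\log N$. Let $\Pi$ be the orthogonal projection of $\mathbb R^n$ that fits a polynomial in $w$ of degree at most $m$ in each cube. For the boxes $B=I\times J$ of a sufficiently fine dyadic grid on $\T^k\times\T^d$, which depends only on the class, compute
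\begin{equation}
U_B=\sum_t1_B(z_t)\,[(1-\Pi)v]_t .
\end{equation}
A coupling is reported if $\max_B|U_B|>h^s\sqrt n\,\log N$.

\section{Results}
Define
\begin{equation}
\mu_N=\begin{cases}N^{-(s+1)}(\log N)^{1-q},&d=1,\\ N^{-(s+1)/d},&d\ge2,\end{cases}
\qquad \gamma=\frac sd+\max\Bigl(\frac12,\frac1d\Bigr).
\end{equation}
For the lower bounds, let $T^0\in\cS_0$ be any system that satisfies Eq.~(\ref{class}) with a positive margin; we assume that one exists. Let $\varphi$ be any admissible coupling function with $\|\varphi\|_s<\infty$, e.g., the cosine of $2\pi$ times a coordinate of $x$. We write $T^0+f$ for the system in which $f$ is added to $g$. It belongs to $\cS$ when $\|f\|_s$ is small. Constants in the lower bounds may depend on $T^0$ and $\varphi$.

\begin{theorem}\label{sound}
For every $\alpha\in(0,1)$ there are $C_\alpha,c_\alpha>0$ such that for large $N$:
\begin{enumerate}
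\item[(a)] If $\mu\ge C_\alpha(\mu_N+\sigma)$ and $T\in\cS_\mu$, then with probability at least $1-\alpha$ the column test reports the coupling, whatever the measurement errors.
\item[(b)] If $\mu\le c_\alpha(\mu_N+\sigma)$, then with probability at least $1-\alpha$ the exact record of $T^0+\mu\varphi$ is also a record of a system in $\cS_0$. In this event every sound method misses the coupling.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{stat}
Let $\sigma=0$. There is a constant $C$ such that, as $N\to\infty$:
\begin{enumerate}
\item[(a)] If $\mu\ge N^{-\gamma}(\log N)^C$, the probabilities of a false alarm on $\cS_0$ and of a miss on $\cS_\mu$ tend uniformly to zero. This holds for the column test if $d\le2$, and for the averaged test if $d\ge3$ and $s\ge1+d/2$.
\item[(b)] If $0<\mu\le N^{-\gamma}(\log N)^{-C}$, then for every test, and all $d$ and $s>1$, the two worst-case error probabilities add up to at least $1-o(1)$.
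\end{enumerate}
\end{theorem}

Applied to all ordered pairs of subsystems, Theorem~\ref{sound} gives a graph without false links. With high probability it contains all direct links above the limit, including bidirectional ones. The limits are collected in Tab.~\ref{tab}.

\begin{table}[htbp]
\centering
\caption{Weakest detectable direct coupling. None of the exponents depends on the dimension $k$ of the driver.}\label{tab}
\begin{tabular}{lll}
\hline
 &No false alarms&Rare false alarms, $\sigma=0$\\
 &(exact order)&(up to logarithms)\\
\hline
$d=1$&$N^{-(s+1)}(\log N)^{1-\lfloor s\rfloor}+\sigma$&$N^{-(s+1)}$\\
$d=2$&$N^{-(s+1)/2}+\sigma$&$N^{-(s+1)/2}$\\
$d\ge3$&$N^{-(s+1)/d}+\sigma$&$N^{-s/d-1/2}$ if $s\ge1+d/2$\\
\hline
\end{tabular}
\end{table}

First, we show that the column test reaches the limit. This requires very close recurrences of $w$ at which $x$ does not recur.

\begin{lemma}\label{pair}
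Let $I,I'\subset\T^k$ be boxes of volume at least $c$. Let $R$ run through disjoint cubes in $\T^d$ with $N^{-A}\le|R|\le N^{-3/2}$, and put $V=\sum|R|^2$. Take two independent stationary orbits of length $n\le N$. Except with probability $C/(n^2V)$, there is an $R$ such that the first visits $I\times R$ and the second visits $I'\times R$.
\end{lemma}

\begin{proof}
Let $a_R,a_R'$ be the numbers of these visits and $S=\sum a_Ra'_R$. Then $\E S\ge cn^2V$, and by independence
\[
\Var S=\sum_{R,R'}\Cov(a_R,a_{R'})\Cov(a'_R,a'_{R'})+\Var\sum_Ra_R\E a'_R+\Var\sum_Ra'_R\E a_R .
\]
Expand the first term in two time lags $p,p'$. Apply the first bound of Eq.~(\ref{gam}) to the larger lag and the second bound to the other. This gives at most $Cn^2V\sum_{p,p'}\theta^{\max(|p|,|p'|)}\le Cn^2V$. By Eq.~(\ref{var}), the other terms are at most $Cn^3\log N\sum|R|^3\le Cn^2V$. Chebyshev's inequality completes the proof.
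\end{proof}

\begin{proof}[Proof of Theorem~\ref{sound}(a)]
Let $\mu$ now denote the actual strength. By symmetry assume $\max\varphi=1$. Since $\int\varphi\,dx=0$ and $\varphi$ is Lipschitz, there are dyadic cubes $I,I',J$ of side $\asymp1$ with $\varphi\ge3/4$ on $I\times J$ and $\varphi\le1/4$ on $I'\times J$.

Suppose that column $i$ has a polynomial $P$ as in Eq.~(\ref{col}). Let $\Delta$ be $P$ minus the Taylor polynomial of $g_0$ at $\tilde w_i$. At all recurrences of $i$,
\begin{equation}\label{del}
|\Delta(\tilde w_t)-\mu\varphi(z_t)|\le2L|\tilde w_t-\tilde w_i|^s+2(1+L)\sigma .
\end{equation}
We will find a column for which this forces $\mu\le C_\alpha(\mu_N+\sigma)$. Cut from the orbit $q+2$ pieces of length $n\asymp N$, separated by gaps $\tau$. Only positions rounded to a dyadic mesh $\asymp N^{-4}$ enter the selection below, so by Lemma~\ref{orbit}(c) we may treat the pieces as independent.

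\emph{The coarse scale.} Let $M$ be a large constant and choose a dyadic $h\asymp M\max(N^{-1/d},\sigma)$. We may assume that $h$ is much smaller than $\varepsilon$ and the side of $J$. Otherwise $\sigma$ is bounded below and the claim is empty, since $\mu<1$. In the unit cube fix small dyadic subcubes around a product grid with $m+1$ points per axis. If they are small enough, any choice of one point from each doubled subcube bounds a polynomial of degree at most $m$, and its gradient on $[-1,2]^d$, by $C$ times its largest modulus at these points.

Call a dyadic cube of side $h$ in $J$ \emph{filled} if the first piece visits all the corresponding rescaled subcubes. By Eq.~(\ref{var}), a cube fails to be filled with probability at most $C/(nh^d)\le C/M^d$. By Markov's inequality, at least half of the cubes are filled, except with probability $C/M^d$.

\emph{The fine scale.} Cut the filled cubes into dyadic cubes of side $r\asymp MN^{-2/d}$, so that $V\ge cr^d$. Apply Lemma~\ref{pair} to two further pieces. Except with probability $C/M^d$, there are times $i,j$ with $x_i\in I$, $x_j\in I'$ and with $w_i,w_j$ in the same small cube. Equation~(\ref{del}) at the filling points gives $|\nabla\Delta|\le C(\mu+h^s+\sigma)/h$ on the enlarged filled cube. At $i$ and $j$ it then gives
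\[
\frac\mu2\le C\,\frac{r+\sigma}h\,(\mu+h^s+\sigma)+C\sigma .
\]
For large $M$ and $N$ the coefficient of $\mu$ on the right is at most $1/4$. Hence
\[
\mu\le C(rh^{s-1}+\sigma)\le C_\alpha\bigl(N^{-(s+1)/d}+\sigma\bigr).
\]
This proves the claim unless $d=1$, $q\ge2$ and $\sigma\le N^{-(s+1)}$.

\emph{Intermediate scales.} In this remaining case $h\asymp M/N$. We surround the close pair by $q-1$ further points, each of which gains a factor $\log N$. Put $\eta=N^{-1/(12q^2)}$. We construct families of disjoint dyadic intervals $R$ with weights $W_R$ and follow $\Phi=\sum|R|/W_R$. We start with the filled intervals and $W_R=1$, so that $\Phi\ge c$.

In step $u=1,\dots,q-1$, cut the intervals into dyadic intervals of a common length $\asymp h\eta^{3u-2}$, which inherit the weights. Let $a_R$ count the visits by a new piece, and select one visiting point in each visited $R$. For every power $\delta$ of $1/4$ in $[h\eta^{3u},h\eta^{3u-1}]$, choose a dyadic interval of length $\delta$ in $R$ whose points are at distances between $\delta$ and $3\delta$ from the selected point. Give it the weight $\delta W_R$. These disjoint intervals form the new family. After $u$ steps, $h^uN^{-1/4}\le W_R\le h^u$. By the Cauchy--Schwarz inequality, the new value of $\Phi$ is at least
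\begin{equation}\label{cs}
c\log N\sum_{a_R>0}\frac1{W_R}\ \ge\ c\log N\,\frac{(\sum a_R/W_R)^2}{\sum a_R^2/W_R}.
\end{equation}
Suppose that $\Phi\ge c_\alpha(n\log N)^{u-1}$ before step $u$. The sum $\sum a_R/W_R$ has mean at least $cn\Phi$. By Eq.~(\ref{var}), its variance divided by its squared mean is $O(N^{-3/4}\log N)$. Since $n|R|\le1$, Eq.~(\ref{var}) also bounds the mean of the denominator in Eq.~(\ref{cs}) by $Cn\Phi$. Thus each step multiplies $\Phi$ by at least $c_\alpha n\log N$, except with a probability that is an arbitrarily small fixed fraction of $\alpha$. At the end, $\Phi\ge c_\alpha(n\log N)^{q-1}$, with $c_\alpha$ independent of $M$.

Finally, cut each $R$ into dyadic intervals of length $r_R\asymp MN^{s-q}\mu_N/W_R$. These lengths lie between $N^{-5/2}$ and $N^{-3/2}$, and
\[
V=\sum|R|\,r_R\asymp MN^{s-q}\mu_N\Phi\ge c_\alpha MN^{-2}.
\]
For large $M$, Lemma~\ref{pair} supplies $i$ and $j$ as before. We take as nodes $\tilde w_j$ and the recorded values of the $q-1$ points selected on the way to this interval. If $s$ is not an integer, we add a filling point at distance $\asymp h$ from $w_i$. This makes $m+1$ nodes. Their distances $\delta_1<\dots<\delta_{m+1}$ from $\tilde w_i$ satisfy $\delta_l/\delta_{l+1}\to0$ and
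\[
\delta_1\cdots\delta_m\,\delta_{m+1}^{s-m}\le Cr_RW_Rh^{s-q}\le C_\alpha\mu_N .
\]
Lagrange's formula expresses $\Delta(\tilde w_i)$ by the values at the nodes, with weights $\beta_1=1+o(1)$ and $|\beta_l|\le C\delta_1\cdots\delta_{l-1}/\delta_l^{l-1}=o(1)$ for $l\ge2$. Inserting Eq.~(\ref{del}) gives
\[
\bigl(\tfrac12-o(1)\bigr)\mu\le C\sum_l|\beta_l|\delta_l^s+C\sigma\le C\delta_1\cdots\delta_m\delta_{m+1}^{s-m}+C\sigma\le C_\alpha(\mu_N+\sigma).\qedhere
\]
\end{proof}

Next, we turn to the lower bounds. A weak coupling can be hidden by altering the response's own dynamics near each observed point. We construct such alterations and estimate their size.

From now on let $h=N^{-1/d}$, except in the analysis of the averaged test. By Lemma~\ref{orbit}(b), all $w_t$ are at least $N^{-3/d}$ apart with probability $1-O(1/N)$, and we work on this event. Fix $i$ and list the vectors $(w_t-w_i)/h$, $t\ne i$, of length below 1 as $u_1,u_2,\dots$, in order of increasing length. Put $\delta_l=|u_l|$, and $\delta_l=1$ if $u_l$ does not exist. Then $\delta_l\ge N^{-2}$. We define a polynomial $P_i(u)$ as a product of factors $1-\langle u,u_l\rangle/\delta_l^2$ over existing neighbours, as follows.

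For $d=1$, take the factors with $l\le m$ and put
\[
\delta_*=\delta_{m+1},\qquad \Lambda_i^{-1}=\delta_1\cdots\delta_m\,\delta_{m+1}^{s-m}.
\]
For $d\ge2$, take those with $l\le m+2$. Let $\delta_\perp$ be the distance from $u_1$ to the line $\mathbb Ru_2$, or zero if $u_2$ does not exist. The line through $u_1$ and $u_2$ has distance at least $\delta_\perp/2$ from the origin. If $\delta_\perp>\delta_1\delta_2$, we replace the first two factors by one affine function that equals 1 at the origin, vanishes at $u_1$ and $u_2$, and has gradient at most $2/\delta_\perp$. This replacement is what removes the logarithm for $d\ge2$. Put
\[
\delta_*=\delta_{m+3},\qquad \Lambda_i^{-1}=\max(\delta_1\delta_2,\delta_\perp)\,\delta_3\cdots\delta_{m+2}.
\]
In both cases $P_i(0)=1$, and $P_i$ vanishes at all $u_l$ with $\delta_l<\delta_*$. Moreover, $|P_i|\le C\delta_*^s\Lambda_i$ on $|u|\le\delta_*$. For $d\ge2$ this holds because either $\delta_*=1$ or there are at least $m+1\ge s$ factors.

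Let $\chi\ge0$ be smooth and supported in $[-1,1]^d$, with $\sum_{\nu\in\mathbb Z^d}\chi(\cdot-\nu)=1$. Choose $j$ with $2^{-j}\asymp h\delta_*$ such that
\begin{equation}\label{bi}
b_i(w)=P_i\Bigl(\frac{w-w_i}h\Bigr)\sum_{\nu:\ \chi(2^jw_i-\nu)\ne0}\chi(2^jw-\nu)
\end{equation}
has all its cutoffs supported in the ball of radius $h\delta_*/3$ around $w_i$. Then $b_i(w_i)=1$, $b_i(w_t)=0$ for $t\ne i$, and $\|b_i\|_s\le Ch^{-s}\Lambda_i$. No point lies in more than $m+3$ of these balls. Indeed, the largest of the balls containing it has all the other centres at distance below $h\delta_*$, and there are at most $m+2$ such neighbours. Consequently,
\begin{equation}\label{ext}
b=\sum_i\varphi(z_i)b_i\quad\text{satisfies}\quad b(w_t)=\varphi(z_t),\qquad \|b\|_s\le Ch^{-s}\max_i\Lambda_i .
\end{equation}

\begin{lemma}\label{cost}
Uniformly over $\cS$, $h^{-s}\max_i\Lambda_i\le C_\alpha/\mu_N$ with probability at least $1-\alpha$. Moreover, $h^{-2s}\sum_i\Lambda_i^2\le N^{2\gamma}(\log N)^C$ with probability $1-o(1)$.
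\end{lemma}

\begin{proof}
Call $i$ \emph{regular} if $i$ and the times of the neighbours entering $\Lambda_i$ are mutually at least $\tau$ apart. We use Lemma~\ref{orbit}(c) with mesh $N^{-10}$. Rounding changes the $\delta_l$ and $\Lambda_i$ by factors $1+o(1)$, which affects only the constants below.

\emph{Irregular times.} If $i$ is irregular, there are $t,t'$ with $0<|t-t'|<\tau$ and with $w_t,w_{t'}$ within $h$ of $w_i$. By Lemma~\ref{orbit}(b), the expected number of pairs with this time difference and $|w_t-w_{t'}|\le2h$ is $O(\tau)$. Now count triples $(i,t,t')$ in which also $|w_i-w_t|\le2h$. There are $O(\tau)$ times $i$ within $\tau$ of $t$ or $t'$, and each other time contributes a factor $Ch^d=C/N$ by Lemma~\ref{orbit}(c). The expected number of triples is thus $O(\tau^2)$.

Suppose that an irregular $i$ also has a neighbour $j$ within distance $h\tau^{-3}$. Pairs at this distance with $|i-j|\le3\tau$ have expected number $O(\tau^{-2})$. If $|i-j|>3\tau$, one of $i,j$ is at least $\tau$ away from the other three times. Summing over it multiplies the count of triples by $CNh^d\tau^{-3d}$, which gives $O(1/\tau)$. With probability $1-o(1)$ there are therefore at most $\tau^3$ irregular times, and each has $\Lambda_i\le\delta_1^{-(m+2)}\le\tau^{3(m+2)}$.

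\emph{Regular times.} Put $\omega=(\log N)^{q-1}$ for $d=1$ and $\omega=1$ otherwise. We claim that for $1\le H\le N^2$,
\begin{equation}\label{tail}
P(i\text{ regular},\ \Lambda_i>H)\le C\omega H^{-d}.
\end{equation}
Let $\Lambda_i$ involve $e\ge1$ existing neighbours. There are at most $N^e$ choices of their times, and $Nh^d=1$. By Lemma~\ref{orbit}(c), it suffices to bound the volume of the configurations with $N^{-2}\le|u_1|\le\dots\le|u_e|<1$ and $\Lambda_i>H$. For $e=1$ it is $O(H^{-d})$.

For $d=1$, the vector $u_1$ is confined to an interval of length $2/(H\delta_2\cdots\delta_m\delta_{m+1}^{s-m})$ if $m\ge2$, and $2/(H\delta_2^{s-1})$ if $m=1$. Integration over each of $u_2,\dots,u_m$ gives a factor $C\log N$. Integration over $u_{m+1}$ gives another if $s$ is an integer, and a constant otherwise. There are at most $q-1$ logarithms.

For $d\ge2$ and $e\ge2$, put $\eta=1/(H\delta_3\cdots\delta_e)$. Then $u_1$ lies in a cylinder around $\mathbb Ru_2$ of radius $\eta$ and half-length $\eta/\delta_2$, whose volume is $C\eta^d/\delta_2$. Integration over $|u_2|\le\delta_3$ gives $C\eta^d\delta_3^{d-1}$. The remaining integrations, in increasing order of $l$, are all of the form
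\[
\int_{|u_l|\le\delta_{l+1}}\delta_l^{d-1}\delta_l^{-d}\,du_l=C\delta_{l+1}^{d-1},
\]
with the last upper limit equal to 1. This proves Eq.~(\ref{tail}).

A union bound with $H=(C_\alpha N\omega)^{1/d}$ gives the first assertion. For the second, all regular $\Lambda_i$ are at most $H_*=(N\omega\log N)^{1/d}$ with probability $1-o(1)$. The sum of their squares, truncated at $H_*$, has mean at most
\[
N\Bigl(1+C\omega\int_1^{H_*}H^{1-d}\,dH\Bigr)\le N^{\max(1,2/d)}(\log N)^C .
\]
Markov's inequality, with one more logarithm, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sound}(b)]
It suffices to treat $\mu\le c_\alpha\mu_N$ and $\mu\le c\sigma$ separately. In the first case, Eq.~(\ref{ext}) and Lemma~\ref{cost} show that $T^0+\mu b\in\cS_0$ with probability at least $1-\alpha$. Started at $z_0$, this system produces exactly the same record as $T^0+\mu\varphi$.

In the second case we construct a nearby orbit of $T^0$ backwards. Put $z'_{N-1}=z_{N-1}$, and obtain $z_t'$ from $z'_{t+1}$ by the inverse branch of $T^0$ that takes $T^0(z_t)$ to $z_t$. Then $|z'_t-z_t|\le(|z'_{t+1}-z_{t+1}|+\mu)/\lambda$, so all these distances are at most $\mu/(\lambda-1)$. The values $v_t$ of the two orbits differ by at most $\mu+L\mu/(\lambda-1)$. For small $c$ the given record is thus a record of $T^0$.
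\end{proof}

Finally, we allow rare false alarms.

\begin{proof}[Proof of Theorem~\ref{stat}(a)]
For $d\le2$ we have $\gamma=(s+1)/d$, and Theorem~\ref{sound}(a) applies. Let $d\ge3$ and $s\ge1+d/2$, with $n$ and $h$ as in the averaged test. By Lemma~\ref{orbit}(c), we may treat the rounded states as independent. Evaluating $g$ at the rounded states changes $U_B$ by $O(N^{-s-1})$, which is negligible. We regard $g_0$, $\varphi$ and $\psi=1_B$ as vectors of their values at these states, so that
\[
U_B=\psi\cdot e+\mu\,\psi\cdot(1-\Pi)\varphi,\qquad e=(1-\Pi)g_0,\qquad |e|\le C\sqrt n\,h^s .
\]
Condition on the rounded $w_t$, and let $p$ and $f$ be the conditional means of $\psi$ and $\varphi$. Up to $O(N^{-s-2})$, the entries of $p$ are values of $1_J(w)\int_I\rho\,dx/\int\rho\,dx$. This function has smoothness $s-1$ on every cube of side $h$, while $f$ is Lipschitz up to the same error. Therefore
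\[
|(1-\Pi)p|\le C\sqrt n\,h^{s-1},\qquad |(1-\Pi)f|\le C\sqrt n\,h .
\]
The term $\psi\cdot e$ has conditional variance at most $|e|^2$. Its conditional mean is $(1-\Pi)p\cdot e$, whose modulus is at most $Cnh^{2s-1}\le Ch^s\sqrt{n\log N}$, because $h^{s-1}\le h^{d/2}$. Hence $\psi\cdot e$ is, in probability, of smaller order than the critical value. Since the number of boxes is fixed, this settles $\cS_0$.

On $\cS_\mu$ we have
\[
\psi\cdot(1-\Pi)\varphi=(\psi-p)\cdot(\varphi-f)-\Pi(\psi-p)\cdot(\varphi-f)+O(nh).
\]
The middle term is $o(n)$ in probability, since $\E|\Pi(\psi-p)|^2\le\operatorname{rank}\Pi\le Ch^{-d}=o(n)$. The first is a sum of $n$ independent bounded variables. To bound their mean, assume $\max\varphi=1$ and let $c_1>0$ be a lower bound for the conditional density of $x$ given $w$. Then $\E[1-\varphi\mid w]\ge c_1\int(1-\varphi)\,dx=c_1$. A sufficiently fine grid contains a box $B=I\times J$ on which $\varphi\ge1-c_1/2$. For this box,
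\[
\Cov(\psi,\varphi\mid w)\ge\tfrac12c_1P(x\in I\mid w)\ge c\qquad(w\in J),
\]
and the covariance vanishes outside $J$. Thus $\psi\cdot(1-\Pi)\varphi\ge cn$ with probability $1-o(1)$. The coupling is reported once $\mu\ge Ch^sn^{-1/2}\log N$, and this quantity is at most $N^{-\gamma}(\log N)^C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stat}(b)]
We make the response's own dynamics random. With independent standard Gaussian coefficients $\xi$ and a small $\kappa>0$, let
\[
\Xi(w)=\kappa\sum_{j\ge3}j^{-2}2^{-js}\sum_{\nu}\sum_{|a|\le m+2}\xi_{j,\nu,a}\,\chi(2^jw-\nu)\,(2^jw-\nu)^a ,
\]
where $\nu$ runs through $\mathbb Z^d$ modulo $2^j$ and $a$ is a multi-index. The largest coefficient at level $j$ has mean modulus at most $C\sqrt j$, so $\E\|\Xi\|_s\le C\kappa$. Except with probability $C\kappa$, the systems $T^0+\Xi+\vartheta\varphi$, $0\le\vartheta\le\mu$, all lie in $\cS$. They are in $\cS_0$ for $\vartheta=0$ and in $\cS_\mu$ for $\vartheta=\mu$.

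Let $P_\vartheta$ be the law of $z_0$ and the numbers $o_t=\Xi(w_t)+\vartheta\varphi(z_t)$, averaged over $\Xi$. These data determine the record in a way that does not depend on $\vartheta$. Each $z_t$ is determined by $z_0,o_0,\dots,o_{t-1}$. Given these values, $\Xi$ is the Gaussian field conditioned on its values at $w_0,\dots,w_{t-1}$, exactly as if the points had been fixed in advance. Multiplying the successive conditional densities, we find that on the set where the $w_t$ are distinct, $P_\vartheta$ has the density
\[
p_\vartheta=(2\pi)^{-N/2}(\det\Gamma)^{-1/2}\exp\Bigl(-\tfrac12(o-\vartheta f)^\top\Gamma^{-1}(o-\vartheta f)\Bigr).
\]
Here $f_t=\varphi(z_t)$, and $\Gamma$ is the covariance matrix of the field, evaluated at the points $w_t$. It is invertible because the series can interpolate arbitrary values at distinct points. Both $f$ and $\Gamma$ are functions of the data that do not involve $\vartheta$. Completing the square gives the identity
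\begin{equation}\label{mid}
\sqrt{p_0\,p_\mu}=p_{\mu/2}\,\exp\bigl(-\mu^2f^\top\Gamma^{-1}f/8\bigr).
\end{equation}

The quantity $f^\top\Gamma^{-1}f$ is the smallest squared Euclidean norm of a coefficient sequence whose field takes the values $f_t$ at the $w_t$. The function $b$ of Eq.~(\ref{ext}) is such a field. By Eq.~(\ref{bi}), each $b_i$ uses boundedly many coefficients, at one level $j\le C\log N$, of size at most $C\kappa^{-1}j^2h^{-s}\Lambda_i$. Each coefficient is used by at most $m+3$ of the $b_i$. Lemma~\ref{cost}, applied for fixed $\Xi$, therefore gives
\[
f^\top\Gamma^{-1}f\le C\kappa^{-2}(\log N)^4h^{-2s}\sum_i\Lambda_i^2\le\kappa^{-2}N^{2\gamma}(\log N)^{C}
\]
with $P_{\mu/2}$-probability at least $1-C\kappa-o(1)$. If the exponent of the logarithm in the theorem is large enough, Eq.~(\ref{mid}) shows that the Hellinger affinity $\mathcal A$ of $P_0$ and $P_\mu$ is at least $1-C\kappa-o(1)$. Their total variation distance is at most $\sqrt{1-\mathcal A^2}$ \citep[Section~2.4]{tsybakov}. The worst-case errors of any test thus add up to at least $1-C\sqrt\kappa-o(1)$, and $\kappa$ is arbitrary.
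\end{proof}

\section{Conclusions}
The accuracy of a coupling analysis cannot in general be expressed by a required difference between two MCR values, since this difference can be unrelated to the coupling. For smooth expanding maps it can be expressed by a smallest detectable strength, and the column test attains this strength up to a constant. For two twice differentiable circle maps, for example, it is $1/(N^3\log N)+\sigma$. The closest recurrences and a fitted map each have the much coarser scale $N^{-2}$.

Feedback and indirect paths produce no false links. The price of including a third subsystem is a larger $d$. Accepting rare false alarms gains at most logarithms for $d\le2$. From $d=3$ on, and for sufficiently smooth dynamics, it gains the factor $N^{1/2-1/d}$, because many recurrences can then be averaged.

These results are theoretical, and they neither confirm nor refute the physiological findings of \citet{marwan13}. They require observed states, expanding dynamics and a known smoothness bound. The term $\sigma$ refers to worst-case errors and need not be the limit for random noise. The exponent with rare false alarms remains open for $d\ge3$ and $s<1+d/2$, where our bounds place it between $(s+1)/d$ and $\gamma$. An application to cardio-respiratory recordings will also need an extension to dissipative flows, dynamical noise and delay vectors of scalar signals.

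\end{document}
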